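\documentclass{amsart}
\usepackage{amssymb,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\fW}{\mathfrak W}

\title{Elliptic fibrations and global Seshadri constants of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Seshadri constant of a very general polarized K3 surface of degree $d$ is larger than $\sqrt d-17d^{-3/4}$ at every point. For $d\ne6$ it is also at least $d/\sqrt{d+2}$, and this bound is attained. Earlier bounds left a gap of up to about $1/2$ to the upper bound $\sqrt d$. We also determine the largest multiplicity of a curve in the primitive linear system and the Seshadri constants in degrees $14$ and $24$. As a consequence, the coincidence between Seshadri constants and walls for the Hilbert scheme of three points, observed by Baltes, fails in infinitely many degrees.
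\end{abstract}
\maketitle

\section{Introduction}
The Seshadri constants of Demailly \cite{Dem} measure how singular a curve can be in relation to its degree. For an ample divisor $H$ on a smooth complex projective surface $X$ they are
\[
\varepsilon(H,x)=\inf_{C\ni x}\frac{C.H}{\mult_xC},\qquad \varepsilon(H)=\inf_{x\in X}\varepsilon(H,x),
\]
and both are at most $\sqrt{H^2}$. At very general points this upper bound has recently been shown to be attained in a number of cases, including very general K3 surfaces of degree two, see \cite{LU,Rol,Cao}. Those arguments specialize the point. They do not bound the global constant $\varepsilon(H)$ from below, since there the point cannot be chosen.

Let $X$ be a K3 surface with $\Pic X=\ZZ H$ and $H^2=d$. The following is known about $\varepsilon(H)$.
\begin{itemize}
\item Knutsen \cite{Knu} proved $\varepsilon(H)\ge\lfloor\sqrt d\rfloor$, apart from two series of possible exceptions.
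\item Using nef cones of Hilbert schemes, Baltes \cite{Bal} proved a bound for surfaces of Picard rank one. For K3 surfaces it reads
\begin{equation}\label{eq:baltes}
\varepsilon(H)\ge\frac{2dn}{d+n(n+1)+2}\qquad(n^2+n\ge d).
\end{equation}
The right side never exceeds $d/(\sqrt{d+2}+\frac12)=\sqrt d-\frac12+o(1)$.
\item For very general $X$ the exact value is known if $d\le8$ or $d$ is a square, see \cite{Bau,GK,Knu}.
\end{itemize}
Our main result makes the gap to $\sqrt d$ tend to zero.

\begin{theorem}\label{thm:main}
Let $(X,H)$ be a very general primitively polarized K3 surface of degree $d$.
\begin{enumerate}
\item If $d\neq6$, then $\varepsilon(H)\ge d/\sqrt{d+2}$. Equality holds for $d=2$ and $d=14$.
\item For every $d$ we have $\varepsilon(H)>\sqrt d-17\,d^{-3/4}$.
\item For all $d$ outside a set of density zero, $\varepsilon(H)\ge\sqrt d-2(\log d)^4/d$.
\end{enumerate}
\end{theorem}

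It follows from a statement on individual curves.

\begin{theorem}\label{thm:curves}
Let $(X,H)$ be as above, and let $C\in|kH|$ be an integral curve of geometric genus $\gamma$ with a point of multiplicity $m$.
\begin{enumerate}
\item We have $m\le2\gamma-2+4k$, and hence $m^2\le k^2d+4k$.
\item If $k=1$, then $m(m+1)\le d+6$.
\item If $m^2>k^2d$, then $m<72k^3$.
\end{enumerate}
\end{theorem}

Part (2) is optimal in every degree by Proposition \ref{prop:exist}. For general points, the corresponding interpolation problem was solved by Zahariuc \cite{Zah}. If only the Picard rank is prescribed, we still reduce the asymptotic loss in \eqref{eq:baltes} from $\frac12$ to $\frac16$.

\begin{theorem}\label{thm:rankone}
Every K3 surface with $\Pic X=\ZZ H$ and $H^2=d$ satisfies
\[
\varepsilon(H)^2\ge d-\tfrac13\sqrt d-6d^{1/4}.
\]
\end{theorem}

A dimension count suggests that $\varepsilon(H)=\sqrt d$ for very general $X$ unless $d\in\{2,6,8,14,24\}$. We do not prove this. Nor do we treat the surfaces of general type covered by \cite{Bal}.

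Two ideas behind Theorem \ref{thm:curves} are well established. Differentiating a family of singular curves goes back to Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu}, and the specialization to elliptic K3 surfaces is that of Bryan--Leung \cite{BL} and Chen \cite{Chen}. The new ingredient is that the deformations of the surface become trivial near one elliptic fibre once a pole in the degeneration parameter is allowed. This gives enough vector fields to differentiate along an arbitrary moving point. The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:examples} treats the degrees $14$ and $24$, and Section \ref{sec:background} collects facts on elliptic K3 surfaces.
\item In Section \ref{sec:fields} we construct the vector fields. We apply them to curves in Section \ref{sec:genus} and to linear systems in Section \ref{sec:systems}.
\item In Section \ref{sec:bounds} we deduce the bounds and compare them with the movable cone of $X^{[3]}$.
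\end{itemize}

\section{Definitions and first examples}\label{sec:examples}
Let $X$ be a K3 surface with $\Pic X=\ZZ H$, and let $C\in|kH|$ be an integral curve of geometric genus $\gamma$ and multiplicity $m$ at $x$. By adjunction,
\begin{equation}\label{eq:adj}
-2\le2\gamma-2\le k^2d-m(m-1).
\end{equation}
\begin{definition}
The \emph{excess} of $(C,x)$ is $e=m^2-k^2d$. We call $C$ \emph{submaximal} if $e>0$.
\end{definition}
Thus $\varepsilon(H)$ is the infimum of $\sqrt d$ and of the numbers
\begin{equation}\label{eq:ratio}
\frac{kd}m=\frac d{\sqrt{d+e/k^2}}
\end{equation}
over all submaximal curves.

\begin{proposition}\label{prop:exist}
If $m(m+1)\le d+6$, then some member of $|H|$ has a point of multiplicity at least $m$.
\end{proposition}
\begin{proof}
We may assume $m\ge2$. The bundle $J$ of $(m-1)$-jets of $H$ has rank $\rho=\binom{m+1}2$ and is filtered by the bundles $\operatorname{Sym}^i\Omega_X^1\otimes H$ with $i<m$. Hence
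\[
c_2(J)=\binom\rho2d+24\sum_{i=0}^{m-1}\binom{i+2}3>0.
\]
If the claim fails, then $H^0(H)\otimes\oO_X$ is a subbundle of $J$ of rank $d/2+2\ge\rho-1$. This forces $c_2(J)=0$.
\end{proof}

This confirms the two values suggested by Galati--Knutsen \cite{GK}.
\begin{corollary}\label{cor:1424}
If $d=14$, then $\varepsilon(H)=7/2$. If $d=24$, then $\varepsilon(H)=24/5$.
\end{corollary}
\begin{proof}
Put $a=4$, respectively $a=5$. The proposition gives $\varepsilon(H)\le d/a$. A smaller ratio requires $m\ge ak+1$. Then $m(m-1)\ge a^2k^2+ak>k^2d+2$, contrary to \eqref{eq:adj}.
\end{proof}

For $d=2$ the same argument gives $m\le2k$ and $\varepsilon(H)=1$. The inequality $m\le 2k$ and \eqref{eq:adj} imply Theorem \ref{thm:curves} in this degree, so we assume $d\ge4$ in Sections \ref{sec:background}--\ref{sec:systems}.

\section{Background on elliptic K3 surfaces}\label{sec:background}
We refer to \cite{Huy} for K3 surfaces and their periods. Let $\pi\colon S\to\PP^1$ be a general Weierstrass surface
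\[
y^2=4w^3-g_2(s)w-g_3(s),\qquad \deg g_2\le8,\quad\deg g_3\le12,
\]
with zero section $\Gamma$, fibres $F_a$ of class $F$, and symplectic form $\Omega=ds\wedge dw/y$. The zeros of $g_2$ on $\PP^1$ are simple. There are $24$ singular fibres, all irreducible and nodal, and the monodromy group is $\mathrm{SL}_2(\ZZ)$, see \cite{Moi}. Let $\partial$ be the vector field tangent to the fibres with $\partial w=y$. Its only pole is a double pole along $F_\infty$.

The class $H=\Gamma+(\frac d2+1)F$ is primitive and ample of degree $d$, and $H.F=1$. From $\pi_*\oO(n\Gamma)=\oO\oplus\bigoplus_{i=2}^n\oO(-2i)$ we get
\begin{equation}\label{eq:degree}
\deg\pi_*\oO(nH+jF)=\tfrac12n^2d+nj-n+2\qquad(n\ge1).
\end{equation}

Let $\cX\to M$ be the universal local deformation of the triple $(S,H,\Omega)$. By local Torelli, $M$ is smooth of dimension $20$, and the period
\[
t=\int_F\Omega
\]
is part of a coordinate system $(t,c)=(t,c_1,\dots,c_{19})$. The divisor $U=\{t=0\}$ parameterizes the nearby Weierstrass surfaces.

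Fix any $b\in\PP^1$ and choose $s$ with $s(b)=0$. The fibre $F_b$ may be singular. Let $\Delta$ be a small disc around $b$, let $W\subset\cX|_U$ be the preimage of $\Delta\times U$, and let $\fW$ be the $t$-adic formal neighbourhood of $W$ in $\cX$. We shrink $\Delta$ and $U$ whenever necessary.

We have $H^0(\oO_W)=\oO(\Delta\times U)$. Pairing with $dw/y$ by Serre duality on the fibres also identifies $H^1(\oO_W)$ with $\oO(\Delta\times U)$. This identification has three properties.
\begin{enumerate}
\item[(a)] Some class in $H^1(W,\CC)$ maps to a unit. Indeed, $H^1(F_b,\CC)\to H^1(\oO_{F_b})$ is onto for a smooth or nodal curve.
\item[(b)] If $a_{ij}$ are transition functions of $H$, the class of $(\partial\log a_{ij})$ is a nonzero constant. Indeed, on a smooth fibre $(\partial\log a_{ij})\,dw/y$ represents $c_1(H)$.
\item[(c)] The connecting map $\beta\colon H^0(\oO_W)\to H^1(\oO_W)$ of
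\[
0\to\oO_W\xrightarrow{\ t\ }\oO_\fW/t^2\to\oO_W\to0
\]
is a nonzero constant times $\partial/\partial s$.
\end{enumerate}
To see (c), let $\kappa$ be the Kodaira--Spencer class of $\partial/\partial t$. Then $\beta(\chi)=\kappa(\chi)=\frac{\partial\chi}{\partial s}\kappa(s)$. On a smooth elliptic fibre, $\kappa(s)\,dw/y$ is the restriction of the contraction of $\kappa$ with $\Omega$. This contraction is the $(1,1)$-part of the derivative of $[\Omega]$, so its integral over the fibre is $\pm\partial t/\partial t=\pm1$. We scale the identification so that $\beta=\partial/\partial s$.

\section{Vector fields near a fibre}\label{sec:fields}
\begin{lemma}\label{lem:torsion}
Let $h=(h_{ij})$ be a cocycle with values in $\oO_\fW$ on a Stein cover. There are functions $\chi_i$ with $\chi_j-\chi_i=th_{ij}$. Modulo $t$ they glue to a function $\chi(s,c)$ with $\partial\chi/\partial s=[h|_W]$. In particular $tH^1(\oO_\fW)=0$. The same holds on the slice $c=0$.
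\end{lemma}
\begin{proof}
Choose a primitive $\chi$ of $[h|_W]$. By (c) it has local lifts $\chi_i^{(0)}$ with $\chi^{(0)}_j-\chi^{(0)}_i=th_{ij}-t^2h'_{ij}$, where $h'$ is again a cocycle. Repeat this with $h'$ and put $\chi_i=\sum_lt^l\chi_i^{(l)}$.
\end{proof}

\begin{definition}
A vector field $\xi$ on $\fW$ is \emph{admissible} if it projects to a vector field $t\sum v_l\,\partial/\partial c_l$ on the base and is congruent modulo $t$ to $\varphi(s,c)\partial$ for some function $\varphi$. Its \emph{symbol} is $\varphi(s,0)$, and its \emph{order} is the vanishing order of the symbol at $b$.
\end{definition}

\begin{proposition}\label{prop:fields}
There are admissible vector fields of each of the orders $0,1,\dots,12$.
\end{proposition}
\begin{proof}
Put $W_0=W\cap S$. Hamiltonian vector fields $h\mapsto X_h$ identify $\oO/\CC$ with the sheaf of symplectic vector fields. So first order deformations of $(W_0,\Omega)$ are classified by $H^1(W_0,\oO/\CC)$. Call $h\in H^1(\oO_{W_0})=\oO(\Delta)$ \emph{global} if the deformation that it defines is induced by some $v\in T_0U$.

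\emph{Step 1: Every global class is a symbol.} Extend $v$ to a vector field with constant coefficients in $(t,c)$. By the relative Darboux theorem it has local lifts $v_i$ preserving $\Omega$. The differences $v_j-v_i$ form a cocycle of relative symplectic vector fields. The obstruction to lifting it to $H^1(\oO_\fW)$ is the derivative along $v$ of the class of $\Omega$ in $H^2(W_0,\CC)=H^2(F_b,\CC)$. This derivative is $v(t)=0$.

After refining the cover we thus have $v_j-v_i=X_{h_{ij}}$ for a cocycle $(h_{ij})$. Adding a constant cocycle, we arrange that it restricts to the class $h$ on $W_0$. With $\chi_i$ as in Lemma \ref{lem:torsion}, the fields
\[
tv_i-X_{\chi_i}
\]
glue to an admissible field with symbol $\pm h$.

\emph{Step 2: Every class $h$ is congruent to a global one modulo $s^{13}$.} By (a), $h$ is represented by a function of $s$ times a constant cocycle. The corresponding Hamiltonian fields are tangent to the fibres. Hence the deformation defined by $h$ over $\CC[\lambda]/\lambda^2$ is still fibred over $\Delta$. The disc $\Gamma\cap W_0$ lifts to it. So it has a Weierstrass equation with coefficients $g_2+\lambda A_2$ and $g_3+\lambda A_3$, where $A_2,A_3\in\oO(\Delta)$, in which $\Omega=ds\wedge dw/y$.

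Substitute $s+\lambda\mu(s)$ for $s$ and rescale $w,y$ to keep the shape of $\Omega$. This adds $\mu g_2'-4\mu'g_2$ to $A_2$. For $\mu=s^j$ the leading term of this expression is $-4jg_2(0)s^{j-1}$ if $g_2(0)\ne0$ and $j\ge1$, and it is $(1-4j)g_2'(0)s^j$ if $g_2(0)=0$. We may therefore assume $s^{13}\mid A_2$. Adding to $g_3$ a polynomial of degree at most $12$ is a deformation inside $U$. After subtracting a global class we may thus assume $s^{13}\mid A_3$ as well.

Since $W_0$ is smooth, the remaining deformation has local trivializations that are the identity modulo $s^{13}$. They change $\Omega$ by a form divisible by $s^{12}$. Such a form is locally the differential of a $1$-form divisible by $s^{12}$: take coordinates in which $s=z_1$ or $s=z_1z_2$ and integrate in $z_2$. Correcting by the dual vector fields, we get symplectic trivializations whose differences are divisible by $s^{12}$. Normalize their Hamiltonians to vanish on $F_b$. They then form a cocycle near $F_b$ that is divisible by $s^{13}$. Its class differs from $h$ by an element of $H^1(W_0,\CC)$, and such elements are global with $v=0$.
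\end{proof}

\section{Multiplicity and genus}\label{sec:genus}
\subsection*{Degenerating the curves}
Fix $k,m,\gamma$. The polarized K3 surfaces that carry an integral curve with these invariants form a constructible subset of the irreducible moduli space. As $X$ is very general, it suffices to prove Theorem \ref{thm:curves} when this subset is dense. We assume so from now on.

Take a generically finite family of pairs $(C,x)$ over $M$, close it up in the family of the spaces $|kH|\times X$, and normalize. Near a general point of a divisor dominating $U$ this gives a polydisc $Z$ with coordinates $(u,c)$, mapping to $M$ by $t=u^q$. We rename the surface at its centre $S$. On $\cX_Z$ we have a section $x\colon Z\to\cX_Z$ and a section $\sigma$ of $kH$ whose restriction $\sigma_0$ to $S$ is nonzero. For $u\ne0$ the divisor of $\sigma$ is integral of genus $\gamma$, with multiplicity $m$ at $x$.

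Let $f\colon\cC\to\Div\sigma$ be the normalization. After extracting a root of $u$ and moving the centre to a general point of $\{u=0\}$, we may assume the following.
\begin{itemize}
\item The family $\cC\to Z$ is flat with reduced fibres, and its restriction to $c=0$ is normal.
\item Over $u\ne0$ it is smooth, and the reduced preimage of $x$ is \'etale over $Z$.
\end{itemize}
Let $F_b$ be the fibre through $x(0)$. We pull $\fW$ back to $Z$, and we also call the $\oO(U)[[u]]$-linear combinations of admissible fields admissible. Lemma \ref{lem:torsion} remains valid, with $\chi$ a function of $(s,c,u)$, as one sees by expanding in $1,u,\dots,u^{q-1}$.

\begin{lemma}\label{lem:tangent}
After moving the centre once more inside $\{u=0\}$, there are eleven admissible fields tangent to the section $x$ whose orders are distinct elements of $\{0,\dots,12\}$. In particular, one of them has order at most $2$.
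\end{lemma}
\begin{proof}
For combinations of the thirteen fields of Proposition \ref{prop:fields}, tangency to $x$ amounts to two linear equations over $\oO(U)[[u]]$. Solve them by elimination, using pivots of least $u$-order. This only requires inverting at most two nonzero functions of $c$. Near a general $c$ the solutions therefore contain a direct summand of rank $11$. For small $c$ the $12$-jets of the thirteen symbols at the point $\pi(x(0,c))$ are still independent, which gives the claim.
\end{proof}

\subsection*{Counting zeros of a differential form}
Let $\tilde D$ be the normalization of the union of those components of the central fibre of $\cC$ that dominate $\PP^1$. The map $\tilde D\to\PP^1$ has degree $kH.F=k$. Let $r_a$ be the degree of its ramification divisor over $a$, and put $r=\sum_{a\ne b}r_a$. The next statement contains Theorem \ref{thm:curves}(1).

\begin{proposition}\label{prop:genus}
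We have $m+r\le2\gamma-2+4k$ and $m^2+r\le k^2d+4k$.
\end{proposition}
\begin{proof}
By \eqref{eq:adj} only the first inequality needs proof. Restricting $\cC$ to $c=0$ gives a normal projective curve over $R=\CC[[u]]$. Contract the components of its special fibre that do not dominate $\PP^1$. This is possible because $R$ is henselian \cite[Theorem 8.3.36]{Liu}. We obtain a normal model $\cC'$ whose special fibre $C_0$ is reduced, has arithmetic genus $\gamma$ and has normalization $\tilde D$. Each point $p\in C_0$ lies over a well-defined point of $\PP^1$. If $\delta_p$ is its delta invariant, Riemann--Hurwitz gives
\begin{equation}\label{eq:RH}
2\gamma-2=2\sum_p\delta_p-2k+r_b+r.
\end{equation}

Let $\xi$ be admissible and tangent to $x$, with symbol $\varphi$ of order $\nu\le2$ and image $tv$ on $Z$. Where $\cC\to Z$ is smooth, choose a local lift $\tilde v$ of $v$ and put
\[
\zeta=\xi\circ f-t\,f_*\tilde v\in f^*T_{\cX_Z/Z},\qquad \eta=\Omega\bigl(\zeta,df(\,\cdot\,)\bigr).
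\]
The relative $1$-form $\eta$ does not depend on $\tilde v$, because $\Omega$ is alternating. Over $R$ the non-smooth locus is finite. So $\eta$ extends to a section of the relative dualizing sheaf on the formal neighbourhood of $f^{-1}(F_b)$. By GAGA and the theorem on formal functions it defines an element of the completed stalk $\hat\omega_p$ of $\omega_{\cC'/R}$ at each point $p$ over $b$. Its reduction modulo $u$ is $\pm\varphi(s)\,ds$.

On the generic fibre, $\eta$ has at least $m$ zeros above $x$. Indeed, consider a point above $x$ that corresponds to a branch of multiplicity $m'$, and choose $\tilde v$ tangent to the reduced preimage of $x$. Then $\zeta$ vanishes at that point, since $\xi$ is tangent to $x$, and $df$ vanishes to order $m'-1$. Thus $\eta$ vanishes to order at least $m'$, and the numbers $m'$ add up to $m$.

The number of zeros of $\eta$ specializing to $p$ is the $R$-rank of $\hat\omega_p/\hat\oO_{\cC',p}\,\eta$. Since $\varphi\,ds$ is nonzero on every branch of $C_0$ at $p$, this module is finite and flat over $R$. Its rank is therefore
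\[
\dim\hat\omega_{C_0,p}/\hat\oO_{C_0,p}\,\varphi\,ds=2\delta_p+\sum_{\tilde p\in\tilde D,\ \tilde p\mapsto p}\ord_{\tilde p}(\varphi\,ds).
\]
Summing over the points above $b$ gives $m\le2\sum_p\delta_p+\nu k+r_b$. Now apply \eqref{eq:RH}.
\end{proof}

\section{Linear systems near a fibre}\label{sec:systems}
We keep the notation of the previous section. Let $\mathfrak X$ be the formal completion of $\cX_Z$ along $F_b$. For $N\ge1$ put $\mathcal V_N=H^0(\mathfrak X,NkH)$, and let $\mathcal I_N\subset\mathcal V_N$ consist of the sections of multiplicity at least $Nm$ along $x$.

We have $H^1(F_b,NkH)=0$, and the conormal bundle of $F_b$ is an iterated extension of trivial bundles. Hence $\mathcal V_N$ commutes with setting coordinates of $Z$ equal to zero. In particular $V_N=\mathcal V_N/(u,c)\mathcal V_N$ is the completed stalk of $\pi_*\oO_S(NkH)$ at $b$, a free $\CC[[s]]$-module of rank $Nk$. Let $I_N\subset V_N$ be the image of $\mathcal I_N$. It is a closed linear subspace, since all spaces involved are linearly compact. Moreover $I_NI_{N'}\subset I_{N+N'}$.

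\begin{lemma}\label{lem:lower}
We have $\dim V_N/I_N\ge\binom{Nm+1}2$.
\end{lemma}
\begin{proof}
The module $\mathcal V_N/\mathcal I_N$ embeds into the free $\CC[[u,c]]$-module of $(Nm-1)$-jets along $x$, and its fibre at the origin is $V_N/I_N$. It suffices to show that it has full rank, and this can be checked on $c=0$.

The divisor $\mathcal D$ of $\sigma^N$ over $R$ contains the point of multiplicity $Nm$ along $x$. Remove from $\mathcal D$ the closure of a closed point of its generic fibre that specializes outside $\pi^{-1}(\Delta)$. The generic fibre is irreducible, so it becomes affine. Hence every jet, multiplied by a power of $u$, comes from a section of $NkH$ on $\mathcal D\cap\fW$. The obstruction to extending this section to $\fW|_{c=0}$ lies in $H^1(\oO)$, which is killed by $t$ by Lemma \ref{lem:torsion}.
\end{proof}

The function $s$ does not extend to $\mathfrak X$. Nevertheless, $I_N$ is almost a $\CC[[s]]$-module.

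\begin{lemma}\label{lem:module}
There is a closed subalgebra $\Lambda\subset\CC[[s]]$ of codimension at most $2$, containing $s^4\CC[[s]]$, such that $\Lambda I_N\subset I_N$ for all $N$.
\end{lemma}
\begin{proof}
Let $\xi$ be admissible of order $\nu$ and tangent to $x$. Let $a_{ij}$ be transition functions of $H$, so that sections of $nH$ are given by functions $\tau_i=a_{ij}^n\tau_j$. By Lemma \ref{lem:torsion} we can write
\begin{equation}\label{eq:chi}
t\,\xi(\log a_{ij})=\chi_j-\chi_i.
\end{equation}
Then $\tau_i\mapsto t\,\xi(\tau_i)+Nk\chi_i\tau_i$ is a well-defined operator on $\mathcal V_N$. It preserves $\mathcal I_N$, because $\xi$ preserves the ideal of $x$. On $V_N$ it induces multiplication by $Nk\chi(s)$. By (b), $\chi'(s)$ is a nonzero multiple of the symbol of $\xi$. So $\chi(s)-\chi(0)$ has order $\nu+1$.

Let $\Lambda$ be the closed algebra generated by the functions $\chi$ obtained from Lemma \ref{lem:tangent}. The semigroup of orders of its elements has at most two gaps in $\{1,\dots,13\}$. If $j$ is a gap, then so is one of $i$ and $j-i$ for every $0\le i\le j$. Thus there are at least $\lfloor j/2\rfloor+1$ gaps up to $j$. It follows that the semigroup contains $4,\dots,13$, and hence all integers $\ge4$.
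\end{proof}

\subsection*{The primitive class}
\begin{proof}[Proof of Theorem \ref{thm:curves}(2)]
Here $V_1\cong\CC[[s]]$. By \eqref{eq:degree} the element $\sigma_0\in I_1$ has order at most $d/2+1$. The two lemmas give
\[
\binom{m+1}2\le\dim V_1/\Lambda\sigma_0\le\frac d2+3.\qedhere
\]
\end{proof}

\subsection*{Multiples of the polarization}
For general $k$ we need enough elements of $I_N$ to generate a submodule of full rank. They will come from translates of $\sigma$ along the fibres.

\begin{lemma}\label{lem:theta}
Let $\theta$ be a theta function on an elliptic curve $E$. Suppose that its divisor $D$ has degree $k$ and is not invariant under any nonzero translation. With $z_3=-z_1-z_2$, write
\[
\frac{\theta(z+z_1)\theta(z+z_2)\theta(z+z_3)}{\theta(z)^3}=\sum_\alpha P_\alpha(z)\,z_1^{\alpha_1}z_2^{\alpha_2}.
\]
Then $H^0(E,9kD)$ is spanned by the products of $3k$ functions $P_\alpha$ with $|\alpha|\le3k$.
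\end{lemma}
\begin{proof}
Let $L\subset H^0(E,3D)$ be the span of all $P_\alpha$. It has no base points, and it is very ample by the classical argument of Lefschetz. Namely, if $z$ and $z'$ have the same image, then $\prod_i\theta(z+z_i)/\theta(z'+z_i)$ is constant in $z_1,z_2$, so $D$ is invariant under $z-z'$. If the differential vanishes at $z$, then $\sum_i(\theta'/\theta)(z+z_i)$ is constant, which is impossible since $\theta'/\theta$ has poles.

Next, $L$ is already spanned by the $P_\alpha$ with $|\alpha|\le3k$. To see this, apply a nonzero linear form on $L$ to the generating function. The result is a nonzero section of a line bundle on $E^2$ numerically equivalent to $k\Theta$, where $\Theta=\sum_{i=1}^3\{z_i=0\}$ and $\Theta^2=6$. Blow up the origin, with exceptional curve $E_0$. The class $\Theta-2E_0$ is the sum of $E_0$ and the three strict transforms, and it has degrees $2,0,0,0$ on them. It is therefore nef, so the section vanishes to order at most $3k$ at the origin.

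Finally, by Castelnuovo's theorem, hypersurfaces of degree at least $j-2$ cut out complete linear systems on a smooth connected projective curve of degree $j$, see \cite{GLP}. Apply this with $j=3k$ to the embedding given by $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}(3)]
\emph{Step 1: The lemma applies to the divisor $D$ of $\sigma_0$ on a general fibre $E$.} The group of translations preserving $D$ is invariant under the monodromy group $\mathrm{SL}_2(\ZZ)$. If it is nonzero, it thus contains $E[p]$ for some prime $p$. The monodromy around a nodal fibre $F_a$ acts nontrivially on $E[p]$. Hence it fixes at most half of each $E[p]$-orbit in $D$. So at least $k/2$ sheets of $\tilde D$ are ramified over $a$, and $r_a\ge k/4$. This gives $r\ge23k/4$. But $m^2>k^2d$ implies $r<4k$ by Proposition \ref{prop:genus}.

\emph{Step 2: The functions $P_\alpha$ on $S$.} Let $\sigma_\Gamma\in H^0(S,H)$ have divisor $\Gamma+(\frac d2+1)F_\infty$, and put
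\[
\psi=\partial^2\log(\sigma_0/\sigma_\Gamma^k)-kw.
\]
On a smooth fibre we have $\partial=d/dz$ and $w=\wp(z)$. Thus $\psi=(\log\theta)''$ for a theta function $\theta$ with divisor $D$. With $p_j=z_1^j+z_2^j+z_3^j$ we obtain
\[
\sum_\alpha P_\alpha\,z_1^{\alpha_1}z_2^{\alpha_2}=\exp\Bigl(\sum_{j\ge2}\frac{p_j}{j!}\,\partial^{j-2}\psi\Bigr).
\]
The function $\partial^{j-2}\psi$ has a pole of order at most $2j$ along $F_\infty$ and none along the other fibres. Therefore
\[
Q_\alpha=\sigma_0^3P_\alpha\in H^0(S,3kH+2|\alpha|F_\infty).
\]

\emph{Step 3: We have $s^{2|\alpha|}Q_\alpha\in\CC[[s]]\cdot I_3$.} Take $\xi$ tangent to $x$ with symbol $\varphi$ of order at most $2$, and take $\chi_i$ as in \eqref{eq:chi}. Write $\sigma_i$ for the local equations of $\sigma$. The functions $\xi(\log\sigma_i)+k\chi_i/t$ glue to a meromorphic function $\ell$. We use a trilinear version of Hirota's derivatives, namely the series
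\[
G=\sigma^3\exp\Bigl(\sum_{j\ge2}\frac{p_j}{j!}\,\xi^{j-1}\ell\Bigr).
\]
Since $p_1=0$, it is locally equal to
\[
e^{z_1\xi}(\sigma_i)\,e^{z_2\xi}(\sigma_i)\,e^{z_3\xi}(\sigma_i)\cdot\exp\Bigl(k\sum_{j\ge2}\frac{p_j}{j!}\,\xi^{j-2}\frac{\xi(\chi_i)}t\Bigr).
\]
Modulo $t$, the field $\xi$ is tangent to the elliptic fibres and $\chi_i$ is constant on them. So $\xi(\chi_i)/t$ is regular. It follows that all coefficients of $G$ lie in $\mathcal I_3$.

On $S$ the difference $\xi\ell-\varphi^2\psi$ has no poles near $F_b$, so it is a function $h(s)$. Hence
\[
G|_S=e^{p_2h(s)/2}\sum_\alpha\varphi^{|\alpha|}Q_\alpha\,z_1^{\alpha_1}z_2^{\alpha_2}.
\]
Dividing by the exponential factor proves the claim.

\emph{Step 4: Comparing codimensions.} Put $N=9k$, $n=Nk=9k^2$ and $\mu=Nm$. By Lemma \ref{lem:theta} there are $n$ products, each of $3k$ sections $Q_\alpha$ with $|\alpha|\le3k$, that form a basis of $H^0(E,nH)$ on a general fibre. They are sections of $nH+2nF_\infty$. By \eqref{eq:degree} their determinant vanishes at $b$ to order at most $\frac12n^2d+2n^2-n+2$. This is a bound for the codimension of the $\CC[[s]]$-module $V'\subset V_N$ that they generate.

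By Step 3 and Lemma \ref{lem:module} we have $s^{2n+4}V'\subset I_N$. Lemma \ref{lem:lower} now yields
\[
\mu^2+\mu\le n^2d+8n^2+6n+4.
\]
Since $\mu^2-n^2d=81k^2(m^2-k^2d)\ge9n$, we get $\mu<8n^2$. This means $m<72k^3$.
\end{proof}

\section{Bounds on Seshadri constants and a question of Baltes}\label{sec:bounds}
\subsection*{Very general K3 surfaces}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a submaximal curve in $|kH|$ with excess $e$.

(1) If $k\ge2$, then $e/k^2\le4/k\le2$. If $k=1$, then $e\le6-m$. As $d=m^2-e$ is positive and even, $(d,e)$ is one of $(2,2)$, $(6,3)$, $(8,1)$, $(14,2)$, $(24,1)$. The bound follows from \eqref{eq:ratio}. The cases of equality were computed in Section \ref{sec:examples}.

(2) From $e\le4k$ and \eqref{eq:ratio} we get
\begin{equation}\label{eq:gap}
\frac{kd}m\ge\sqrt d-\frac2{k\sqrt d}.
\end{equation}
Moreover $k\sqrt d<m<72k^3$, so $k^2>\sqrt d/72$. It remains to note that $2\sqrt{72}<17$.

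(3) Let $T$ be large and $K=\sqrt T/(\log T)^4$. We count the $d\le T$ for which $m^2=k^2d+e$ has a solution with $k\le K$ and $1\le e\le4k$. Let $\tau(k)$ be the number of divisors of $k$. The number $e$ has at most $2\tau(k)h$ square roots modulo $k^2$, where $h$ is the largest divisor of $k$ with $h^2\mid e$. For fixed $k$ there are thus at most
\[
2\tau(k)\sum_{h\mid k}h\cdot\frac{4k}{h^2}\le8k\tau(k)^2
\]
pairs $(e,m\bmod k^2)$. Since $m\le2k\sqrt T$, each pair gives at most $3\sqrt T/k$ values of $d$. Using $\sum_{k\le K}\tau(k)^2=O(K(\log K)^3)$, we find $O(T/\log T)$ values of $d$ in total. For every other large $d\le T$, a submaximal curve has $k>K\ge\sqrt d/(\log d)^4$. Now apply \eqref{eq:gap}.
\end{proof}

Table \ref{tab} compares part (1) with the earlier bounds.
\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
$d$&$\lfloor\sqrt d\rfloor$&best value of \eqref{eq:baltes}&$d/\sqrt{d+2}$&$\sqrt d$\\\hline
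14&3&3.111&3.500&3.742\\
22&4&4.074&4.491&4.690\\
34&5&5.231&5.667&5.831\\
58&7&7.030&7.488&7.616\\
78&8&8.259&8.721&8.832\\
1000&31&31.098&31.591&31.623
\end{tabular}
\caption{Three lower bounds for $\varepsilon(H)$ and the upper bound.}\label{tab}
\end{table}

\subsection*{Arbitrary K3 surfaces of Picard rank one}
Here we use Miyaoka's inequality \cite[Theorem 1.3]{Miy}, which was applied to negative curves in \cite{BHK}. For an integral curve $C$ of geometric genus $\gamma$ on a smooth projective surface $Y$ of non-negative Kodaira dimension, and for $0\le\alpha\le1$, it states that
\[
\frac{\alpha^2}2(C^2+3K_Y.C-6\gamma+6)-2\alpha(K_Y.C-3\gamma+3)+3c_2(Y)-K_Y^2\ge0.
\]
\begin{proof}[Proof of Theorem \ref{thm:rankone}]
Apply this to the strict transform of a submaximal curve on the blow-up $Y$ of $X$ at $x$. Then $C^2=-e$, $K_Y.C=m$ and $3c_2(Y)-K_Y^2=76$. The left side increases with $\gamma$, and $2\gamma-2\le m-e$. Hence $\alpha^2e+\alpha(m-3e)+76\ge0$. For $\alpha>0$ this gives
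\[
e\le\frac m{3-\alpha}+\frac{76}{\alpha(3-\alpha)}\le\frac m3+\frac{\alpha m}6+\frac{38}\alpha.
\]
We deduce $e\le m/3+6\sqrt m$. For $m\ge228$ take $\alpha=\sqrt{228/m}$, for $68\le m<228$ take $\alpha=1$, and for $m\le67$ use $e\le m+2$ from \eqref{eq:adj}. Since $m>\sqrt d$ and $(kd/m)^2=d(1-e/m^2)$, the theorem follows.
\end{proof}

\subsection*{Walls for the Hilbert scheme of three points}
Let $H^{[3]}$ be the divisor on $X^{[3]}$ induced by $H$, and let $2B$ be the divisor of non-reduced subschemes. Baltes \cite{Bal} observed that $H^{[3]}-\frac{\varepsilon(H)}2B$ lies on a wall or on the boundary of the movable cone in all degrees where $\varepsilon(H)$ was known, and he asked for the general relation. By Corollary \ref{cor:1424} and the table in \cite[Section 2]{Bal}, the pattern continues in degrees $14$ and $24$. In general it does not.

\begin{corollary}
Let $X$ be very general of degree $d=n^2-1$, with $n>1200$ odd. Then $H^{[3]}-\frac{\varepsilon(H)}2B$ lies outside the closed movable cone of $X^{[3]}$.
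\end{corollary}
\begin{proof}
The equation $2a^2-\frac d2b^2=1$ has no solution, as $d/2$ is even. The fundamental solution of $a^2-db^2=1$ is $(n,1)$. By \cite[Proposition 13.1]{BM} the movable cone is then spanned by $H^{[3]}$ and $H^{[3]}-\frac d{2n}B$. A submaximal curve has $k^2>\sqrt d/72>16$, so $e/k^2\le4/5$. Hence $\varepsilon(H)\ge d/\sqrt{d+4/5}>d/n$.
\end{proof}

\section{Questions}
The main problem that we leave open is the following.
\begin{question*}
Let $(X,H)$ be very general of degree $d\notin\{2,6,8,14,24\}$. Is $\varepsilon(H)=\sqrt d$?
\end{question*}
By Theorem \ref{thm:curves}, a counterexample needs a curve in $|kH|$ with $k\ge2$, $72k^2>\sqrt d$ and $0<m^2-k^2d\le4k$.

Our degeneration uses that the curves deform in all directions of the moduli space. It therefore says nothing about special surfaces of Picard rank one.
\begin{question*}
Does $\sqrt d-\varepsilon(H)$ tend to zero as $d\to\infty$, uniformly over all K3 surfaces with $\Pic X=\ZZ H$?
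\end{question*}

\end{document}
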